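# Tyler's M-estimator is almost a Wishart matrix: sharp error bounds, Tracy–Widom limits, and the threshold n = d + 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lau and Ramachandran proved that Tyler's estimator has relative operator-norm error $O(\sqrt{d/n})$ when $n/d$ exceeds a large constant. We show that for $n\ge(1+\eta)d$ the estimator is, outside an exponentially unlikely event, the normalized sample covariance of a Gaussian matrix plus a perturbation of Frobenius norm $O(1)$ and operator norm $O(\log d/\sqrt d)$. This gives a finite-sample error bound with the sharp leading constant, and Tracy–Widom limits at both spectral edges. We also determine the error as $d\to\infty$ for every $n>d$: it has the Gaussian order exactly when $n\ge d+3$. Finally, we give a dimension-free convergence bound for Tyler's iteration.

## 1. Introduction

Let $n>d\ge2$ and $x_j=r_j\Sigma^{1/2}v_j$ for $j\le n$. Here the $v_j$ are independent and uniform on $S^{d-1}$, the $r_j$ are nonzero scalars, and $\Sigma\succ0$ has trace $d$. Tyler's estimator [Ty] is the positive definite solution of

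$$\hat\Sigma=\frac dn\sum_j\frac{x_jx_j^\top}{x_j^\top\hat\Sigma^{-1}x_j},\qquad \operatorname{tr}\hat\Sigma=d .$$

It exists and is unique if every $d$ of the $x_j$ are linearly independent [KT], hence almost surely. With $\|\cdot\|$ the operator norm, put

$$R=\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2},\qquad T=\frac{dR}{\operatorname{tr}R},\qquad \mathrm{err}=\|I-\Sigma^{1/2}\hat\Sigma^{-1}\Sigma^{1/2}\|=\|I-R^{-1}\|.$$

The matrix $T$ is Tyler's estimator of $v_1,\dots,v_n$. Its law depends only on $(d,n)$ and is invariant under orthogonal conjugation.

### 1.1 Previous results

* **Finite samples.** Improving on Franks and Moitra [FM], Lau and Ramachandran [LR, Theorem 1.1] proved that $\mathrm{err}\le\varepsilon$ with probability $1-e^{-\Omega(\varepsilon^2n)}$, provided $\varepsilon$ is small and $n\ge Cd/\varepsilon^2$ for an unspecified large $C$.
* **The regime $d/n\to0$.** Dümbgen [Du] showed that, as $d\to\infty$, the condition number of $T$ is $1+(4+o_P(1))\sqrt{d/n}$.
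* **The regime $d/n\to y\in(0,1)$.** Zhang, Cheng and Singer [ZCS] showed that $T$ is within $O_P(\sqrt{\log n/n})$ of a Gaussian sample covariance in operator norm. Romanov, Kur and Nadler [RKN] repaired a gap in the proof and extended the result. This error is larger than the Tracy–Widom scale $n^{-2/3}$, and [ZCS] leave the law of the top eigenvalue open. A central limit theorem for linear spectral statistics is also known in this regime; see the account in [ESD].
* **Computation.** For $n\ge Cd$, Tyler's iteration reaches relative Frobenius accuracy $\varepsilon$ in $O(|\log\det\Sigma|+d+\log(1/\varepsilon))$ steps [LR, Theorem 1.2].

None of these results covers $d/n\to1$.

### 1.2 New results

Fix any $\theta\in(0,1)$. Constants $c,C>0$ depend only on $\theta$ and may change from line to line. For a matrix $X$ with $d$ rows and singular values $s_1(X)\ge\dots\ge s_d(X)$, write

$$\operatorname{sh}(X)=\frac{d\,XX^\top}{\|X\|_F^2},\qquad [X]_p=\Big(\frac1d\sum_i s_i(X)^p\Big)^{1/p}.$$

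**Theorem 1 (Gaussian coupling).** Let $2\le d\le\theta n$. On an extension of the probability space there are $d\times n$ matrices $G$ and $\Delta$, with $G$ standard Gaussian, such that

$$\mathbb P\big(T=\operatorname{sh}(G+\Delta)\big)\ge1-Ce^{-cn},\qquad 
\big(\mathbb E[\Delta]_p^p\big)^{1/p}\le C\min\Big\{\frac p{\sqrt d},\sqrt p\Big\}\quad(2\le p\le n).$$

In particular, $\mathbb E\|\Delta\|_F^2\le C$ and $\mathbb E\|\Delta\|\le C\log d/\sqrt d$. Moreover, the law of $G+\Delta$ has relative entropy at most $C$ with respect to the law of $G$.

The matrix $G$ is constructed in the proof and is not the data matrix. When $d\asymp n$, the theorem puts $T$ within $O_P(\log n/n)$ of a normalized Wishart matrix. The entropy bound implies that every property holding for $\operatorname{sh}(G)$ with probability tending to one also does so for $T$. The Frobenius bound is optimal, and the operator bound is optimal up to the logarithm (Remark 11).

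**Theorem 2 (sharp error bound).** Let $2\le d\le\theta n$ and $1\le t\le c\sqrt n$. With probability at least $1-Ce^{-t^2/2}$, for all $i$,

$$\big|\sqrt{n\lambda_i(T)}-\sqrt n\big|\le\sqrt d+t+C\min\Big\{t,\frac{t^2+\log d}{\sqrt d}\Big\},\qquad
\big|\sqrt{n\lambda_i(R)}-\sqrt n\big|\le\sqrt d+Ct .$$

Consequently, for any $\varepsilon_0<\infty$ there is $C_0$ such that, for $0<\varepsilon\le\varepsilon_0$ and $0<\delta\le1/2$,

$$n\ge\left(\frac{\sqrt d+C_0\sqrt{\log(1/\delta)}}{1-(1+\varepsilon)^{-1/2}}\right)^2\quad\Longrightarrow\quad\mathbb P(\mathrm{err}\le\varepsilon)\ge1-\delta. \tag{1}$$

This contains [LR, Theorem 1.1]. For small $\varepsilon$ and large $d$, the threshold is about $4d/\varepsilon^2$. The next theorem shows that the coefficient of $\sqrt d$ cannot be lowered.

**Theorem 3 (Tracy–Widom limits).** If $d\to\infty$ and $d\le\theta n$, then each of

$$\frac{n\lambda_{\max}(T)-(\sqrt n+\sqrt d)^2}{(\sqrt n+\sqrt d)(d^{-1/2}+n^{-1/2})^{1/3}},\qquad
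\frac{(\sqrt n-\sqrt d)^2-n\lambda_{\min}(T)}{(\sqrt n-\sqrt d)(d^{-1/2}-n^{-1/2})^{1/3}}$$

converges in law to the GOE Tracy–Widom distribution.

The next result drops the condition $d\le\theta n$. Write $v_j=g_j/|g_j|$ with independent standard Gaussian vectors $g_j$. Put $S=\frac1n\sum_jg_jg_j^\top$ and $\mathrm{err}_G=\|I-S^{-1}\|$. This is the error of the sample covariance on the Gaussian data $\Sigma^{1/2}g_j$.

**Theorem 4 (all sample sizes).** Let $d\to\infty$ and $k=n-d$. Then

$$\frac{\mathrm{err}}{\mathrm{err}_G}=\begin{cases}1+o_P(1)&\text{if }k\to\infty\text{ at any rate},\\[2pt] \frac k{k-2}+o_P(1)&\text{if }k\ge3\text{ is fixed},\\[2pt] (1+o_P(1))\log d&\text{if }k=2,\\[2pt] \Theta_P(d)&\text{if }k=1.\end{cases}$$

Here $Y=\Theta_P(d)$ means that $Y/d$ and $d/Y$ are both tight.

**Theorem 5 (Tyler's iteration).** Let $2\le d\le\theta n$, and let $\kappa$ be the condition number of $\Sigma$. Set $\Sigma_0=I$ and $\Sigma_{t+1}\propto\sum_jx_jx_j^\top/(x_j^\top\Sigma_t^{-1}x_j)$, normalized to trace $d$. With probability at least $1-Ce^{-cn}$, for all $0<\varepsilon\le1/2$ and $t\ge C\log(\kappa/\varepsilon)$,

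$$\|I-\hat\Sigma^{1/2}\Sigma_t^{-1}\hat\Sigma^{1/2}\|\le\varepsilon .$$

Frobenius accuracy $\varepsilon$ therefore takes $O(\log(\kappa d/\varepsilon))$ steps. Since $\log\kappa\le|\log\det\Sigma|+\log d+1$, this improves [LR, Theorem 1.2], and in particular replaces its term $d$ by $\log d$.

### 1.3 Method and credit

Section 3 bounds Tyler's weights. It follows the $\ell_\infty$ perturbation idea of [ZCS, RKN], but works uniformly in $d/n$ and in every $\ell_p$.

Section 4 writes down the exact density of $T$ relative to the Wishart law. This is an instance of the classical conditional density formula for transformation models [BN]. The key new step is Lemma 9, where rotation invariance gains a factor $\sqrt d$ in the gradient of the log-density. A standard Langevin coupling, in the spirit of [OV], turns this into Theorem 1.

Theorem 4 uses Gale duality for Gaussian vectors, which was applied to other problems in [FNP, Ka].

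## 2. Notation and standard facts

For $z\in\mathbb R^n$ let $[z]_p=(\frac1n\sum_j|z_j|^p)^{1/p}$ and $\operatorname{osc}z=\max_jz_j-\min_jz_j$. Let $V=[v_1\cdots v_n]$ and $K=\frac dnVV^\top$. We use the following facts, whose constants are absolute.

* **(F1)** [DS, Theorem II.13]. If $G$ is a standard Gaussian $d\times n$ matrix with $d\le n$, then $\mathbb P(\max_i|s_i(G)-\sqrt n|>\sqrt d+t)\le2e^{-t^2/2}$.
* **(F2)** [Ve, Theorem 5.39]. For $d\le n$ and $0\le t\le\sqrt n$, we have $\mathbb P(\|K-I\|>C(\sqrt d+t)/\sqrt n)\le2e^{-t^2}$.
* **(F3)** [Le, Chapter 5]. Let $d\ge2$, and let $F$ be $L$-Lipschitz on $(S^{d-1})^m$ for the Frobenius distance. Then $\mathbb Ee^{s(F-\mathbb EF)}\le e^{Cs^2L^2/d}$ for all real $s$. Hence $\mathbb P(|F-\mathbb EF|>t)\le2e^{-cdt^2/L^2}$ and $\|F-\mathbb EF\|_{L^p}\le CL\sqrt{p/d}$.

In Sections 3–6 we assume $2\le d\le\theta n$. We also assume that $n$ exceeds a constant depending on $\theta$, since otherwise the claims hold by adjusting $c,C$ and taking $\Delta=0$.

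## 3. Tyler's weights

For $y\in\mathbb R^n$ put $Y=\operatorname{diag}(y)$ and

$$K(y)=\tfrac dnVe^YV^\top,\qquad P(y)=\tfrac dn\,e^{Y/2}V^\top K(y)^{-1}Ve^{Y/2},\qquad q_j(y)=\tfrac ndP_{jj}(y).$$

The matrix $P(y)$ is an orthogonal projection of rank $d$, so $\sum_jq_j(y)=n$. If $q(y)=\mathbf 1$, then $K(y)$ solves Tyler's equation and is proportional to $T$. Write $P=P(0)$ and $q=q(0)$, so that $q_j=v_j^\top K^{-1}v_j$.

**Lemma 6.** There is $\beta=\beta(\theta)\in(0,1)$ such that, for each fixed $\alpha\in(0,1]$, there is an event $\mathcal E$ with $\mathbb P(\mathcal E^c)\le Ce^{-cn}$ on which:

1. $cI\preceq K\preceq CI$;
2. $\|q-\mathbf 1\|_\infty\le\alpha$;
3. every row of $P$ has at least $3n/4$ entries of modulus at least $\beta\sqrt d/n$.

Moreover, $\big\|[q-\mathbf 1]_p1_{\mathcal E}\big\|_{L^p}\le C\sqrt{p/n}$ for $p\ge1$. Here $c,C$ may depend on $\alpha$.

*Proof.* **Step 1.** For suitable constants, the event $\mathcal G=\{c_1I\preceq K\preceq C_1I\}$ has probability at least $1-Ce^{-cn}$. The upper bound follows from (F2). So does the lower bound if $d\le c_0n$ for a small absolute $c_0$. If $d>c_0n$, obtain $V$ by normalizing the columns of a Gaussian matrix $G$. Each column has norm at most $s_1(G)$, so $K\succeq c_0\,s_d(G)^2s_1(G)^{-2}I$. Now apply (F1) with $t=(1-\sqrt\theta)\sqrt n/2$.

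**Step 2.** Both $P$ and $\mathcal G$ are invariant under a common rotation of the $v_j$, so we may fix $v_1=e_1$. On $\mathcal G$ we have $\|V\|\le C\sqrt{n/d}$. Hence, for $V,V'\in\mathcal G$,

$$\|K^{-1}-K'^{-1}\|\le C\|K-K'\|\le C\sqrt{d/n}\,\|V-V'\|_F .$$

Thus, on $\mathcal G$, the number $q_1=e_1^\top K^{-1}e_1$ is $C\sqrt{d/n}$-Lipschitz and the vector $z=V^\top K^{-1}e_1$ is $C$-Lipschitz.

Extend $q_1|_{\mathcal G}$ to a function $\tilde q$ with the same Lipschitz constant and values in $[0,n]$. We have $0\le q_1\le n$, and $\mathbb Eq_1=1$ by exchangeability. So $|\mathbb E\tilde q-1|\le n\mathbb P(\mathcal G^c)\le C/\sqrt n$. By (F3),

$$\|(q_1-1)1_{\mathcal G}\|_{L^p}\le C\sqrt{p/n},\qquad \mathbb P(|q_1-1|>\alpha)\le Ce^{-cn}.$$

The same holds for every $q_j$.

**Step 3.** For $l\ne1$ let $K_l=K-\frac dnv_lv_l^\top$, which is almost surely invertible. Since $K_lK^{-1}v_l=(1-\frac dnq_l)v_l$,

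$$z_l=\big(1-\tfrac dnq_l\big)\langle K_l^{-1}e_1,v_l\rangle .$$

By Steps 1 and 2, with probability $1-Ce^{-cn}$ the first factor is at least $(1-\theta)/2$ and $|K_l^{-1}e_1|\ge1/C_1$. The vector $K_l^{-1}e_1$ is independent of $v_l$, and $\mathbb P(\sqrt d\,|\langle e,v_l\rangle|\le s)\le Cs$ for any fixed unit vector $e$. So there is $\beta=\beta(\theta)\in(0,1)$ with $\mathbb P(\sqrt d\,|z_l|\ge2\beta)\ge0.9$.

Let $\psi$ equal $0$ on $[0,\beta]$ and $1$ on $[2\beta,\infty)$, and be linear in between. The function $F=\frac1n\sum_l\psi(\sqrt d\,|z_l|)$ takes values in $[0,1]$, has mean at least $0.85$, and is $C\sqrt{d/n}$-Lipschitz on $\mathcal G$. Extending it as in Step 2 and using (F3) gives $\mathbb P(F<3/4)\le Ce^{-cn}$.

Since $P_{1l}=\frac dnz_l$, this proves property 3 for the first row. A union bound over the indices completes the proof. ∎

Define Tyler's weights by $w_j=1/(v_j^\top T^{-1}v_j)$, so that $T=\frac dn\sum_jw_jv_jv_j^\top$.

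**Proposition 7.** One can choose $\alpha,\rho\in(0,1]$, depending only on $\theta$, so that the following hold on $\mathcal E$.

(a) If $\|y\|_\infty\le\rho$, then for all $i,j$,
$$P_{ii}(y)\le \frac{Cd}n,\qquad \sum_l\min\{P_{il}(y)^2,P_{jl}(y)^2\}\ge\frac{\beta^2d}{12n}.$$

(b) There is $y^*$ with $\|y^*\|_\infty\le\rho/2$ and $q(y^*)=\mathbf 1$. Also $cI\preceq T\preceq CI$.

Moreover, for $p\ge1$,

$$\big\|[w-\mathbf 1]_p1_{\mathcal E}\big\|_{L^p}\le C\sqrt{p/n},\qquad \big\|\,\|T-I\|1_{\mathcal E}\big\|_{L^p}\le C\sqrt{(d+p)/n}. \tag{2}$$

*Proof.* (a) Write $P=Q^\top Q$ with $QQ^\top=I_d$. Then

$$(P(y)-P)e_i=\big(e^{y_i/2}e^{Y/2}Q^\top(Qe^YQ^\top)^{-1}-Q^\top\big)Qe_i .$$

The matrix in parentheses has norm at most $C\rho$ with $C$ absolute, and $|Qe_i|^2=P_{ii}\le2d/n$. So at most $C\rho^2n/\beta^2$ entries of row $i$ change by more than $\beta\sqrt d/(2n)$. Choose $\rho$ so that this number is at most $n/12$.

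Every row of $P(y)$ then has at least $2n/3$ entries with square at least $\beta^2d/(4n^2)$. Any two rows share at least $n/3$ such positions, which gives the lower bound. Also $P_{ii}(y)\le e^{2\rho}P_{ii}$.

(b) Differentiation gives $\partial_lP_{ii}=\delta_{il}P_{ii}-P_{il}^2$. Since $\sum_lP_{il}^2=P_{ii}$, the Jacobian $L=L(y)$ of $q(y)$ is the symmetric matrix given by

$$(Lz)_i=\frac nd\sum_lP_{il}(y)^2(z_i-z_l).$$

Let $z_i$ and $z_j$ be the largest and smallest coordinates of $z$. For $\|y\|_\infty\le\rho$, part (a) gives

$$(Lz)_i-(Lz)_j\ge\tfrac{\beta^2}{12}\operatorname{osc}z .$$

So the kernel of $L$ consists of the constant vectors. The pseudoinverse $L^+$ is therefore smooth in $y$, and it satisfies $\|L^+\|_{\infty\to\infty}\le\Lambda:=24/\beta^2$. By symmetry and interpolation, $\|L^+\|_{p\to p}\le\Lambda$ for all $1\le p\le\infty$.

Set $\alpha=\rho/(2\Lambda)$ and solve $\dot y=L(y)^+(\mathbf 1-q)$ with $y(0)=0$. The $\ell_\infty$ speed is at most $\rho/2$, so the solution exists for $0\le s\le1$. Since $\mathbf 1-q$ has mean zero, $q(y(s))=q+s(\mathbf 1-q)$. Thus $y^*=y(1)$ satisfies $q(y^*)=\mathbf 1$ and $[y^*]_p\le\Lambda[q-\mathbf 1]_p$.

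Normalizing the trace gives $w_j=e^{y_j^*}/(\frac1n\sum_le^{y^*_l})$. Hence $cI\preceq T\preceq CI$, and $[w-\mathbf 1]_p\le C[q-\mathbf 1]_p$ for $1\le p\le\infty$. With Lemma 6 this gives the first bound in (2). Finally,

$$\|T-K\|\le\|K\|\,\|w-\mathbf 1\|_\infty\le C\|q-\mathbf 1\|_\infty\le C\|K^{-1}-I\|\le C\|K-I\| .$$

Since $\|K-I\|\le C$ on $\mathcal E$, integrating (F2) gives the second bound in (2). ∎

**Proof of Theorem 5.** Work on $\mathcal E$. Let

$$\Psi(y)_i=-\log v_i^\top K(y)^{-1}v_i=y_i-\log q_i(y).$$

Then $\Sigma^{-1/2}\Sigma_{t+1}\Sigma^{-1/2}\propto K(y^t)$, where $y_j^0=-\log v_j^\top\Sigma v_j$ and $y^{t+1}=\Psi(y^t)$. The map $\Psi$ fixes $y^*$ and commutes with adding constants.

Its Jacobian $J_{il}=P_{il}(y)^2/P_{ii}(y)$ is a stochastic matrix. Subtracting the common part of two rows gives Dobrushin's bound

$$\operatorname{osc}(Jz)\le\Big(1-\min_{i,j}\sum_l\min\{J_{il},J_{jl}\}\Big)\operatorname{osc}z .$$

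The factor is at most $1$ everywhere. By Proposition 7(a), it is at most $1-c$ when $\|y\|_\infty\le\rho$.

Let $D_t=\operatorname{osc}(y^t-y^*)$, and add a constant to $y^t$ so that $\|y^t-y^*\|_\infty=D_t/2$. A fraction at least $\min\{1,\rho/D_t\}$ of the segment from $y^*$ to $y^t$ lies in $\{\|y\|_\infty\le\rho\}$. Integrating along the segment gives

$$D_{t+1}\le D_t-c\min\{D_t,\rho\}.$$

Since $D_0\le\log\kappa+\rho$, we have $D_t\le\varepsilon/2$ after $C\log(\kappa/\varepsilon)$ steps. After trace normalization, $e^{-D_t}\hat\Sigma\preceq\Sigma_{t+1}\preceq e^{D_t}\hat\Sigma$, which proves the theorem. ∎

## 4. The exact law and its gradient

Let $u_j=T^{-1/2}v_j/|T^{-1/2}v_j|$. Then

$$\frac dn\sum_ju_ju_j^\top=I,\qquad u_j^\top Tu_j=w_j. \tag{3}$$

Let $\mu$ be the law of $\operatorname{sh}(G)$ for a standard Gaussian $d\times n$ matrix $G$. For $M\succ0$ define

$$\Phi(M,u)=-\frac d2\sum_j\log(u_j^\top Mu_j)+\frac{nd}2\log\frac{\operatorname{tr}M}d .$$

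**Lemma 8.** There is a finite rotation-invariant measure $\nu$, carried by tuples of unit vectors with $\frac dn\sum_ju_ju_j^\top=I$, such that $(T,u)$ has law $e^{\Phi(T,u)}\mu(dT)\,\nu(du)$.

*Proof.* Let $\Omega\subset(S^{d-1})^n$ be the set of tuples in which every $d$ vectors are independent. The group $\Gamma=\{g\in GL_d:|\det g|=1\}$ acts on $\Omega$ by $(g\cdot v)_j=gv_j/|gv_j|$. Let $Z(v)$ be Tyler's estimator scaled to have determinant one. By uniqueness, $Z(g\cdot v)=gZ(v)g^\top$.

Let $\mathcal F$ consist of those $u^0\in\Omega$ with $Z(u^0)=I$ whose first $d$ vectors form an upper triangular matrix with positive diagonal. By QR factorization, each $v\in\Omega$ is uniquely of the form $g\cdot u^0$ with $(g,u^0)\in\Gamma\times\mathcal F$. Here $g=Z(v)^{1/2}O$ with $O$ orthogonal, and $u=Ou^0$.

The map $v\mapsto gv/|gv|$ has Jacobian $|gv|^{-d}$ on the sphere. Therefore, with $\sigma$ the uniform measure,

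$$m(dv)=\prod_j\big(v_j^\top Z(v)^{-1}v_j\big)^{-d/2}\sigma(dv_j)$$

is $\Gamma$-invariant. Its density at $g\cdot u^0$ is $\prod_j|gu_j^0|^d$, which is bounded for $g$ in a compact set. So for each Borel set $B\subset\mathcal F$, the measure $m(\cdot\times B)$ is a left-invariant Radon measure on $\Gamma$. Uniqueness of Haar measure gives $m=dg\otimes\nu_0$ with $\nu_0$ finite.

The group $\Gamma$ is unimodular. Hence $dg=dZ\,dO$ in polar coordinates, where $dZ$ is the invariant measure on positive definite matrices of determinant one. It follows that, under $\sigma^{\otimes n}$, the pair $(Z,u)$ has law

$$\prod_j(u_j^\top Zu_j)^{-d/2}\,dZ\,\nu(du)$$

with $\nu$ finite and rotation-invariant.

The Wishart matrix $GG^\top=rZ$, with $\det Z=1$, has law proportional to $r^{nd/2}e^{-r\operatorname{tr}Z/2}\,dZ\,dr/r$. Integrating out $r$ leaves a multiple of $(\operatorname{tr}Z)^{-nd/2}dZ$. The ratio of the two densities is a constant times $e^{\Phi(Z,u)}=e^{\Phi(T,u)}$. Absorb the constant into $\nu$. ∎

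Thus $T$ has density $h$ with respect to $\mu$, where $h(M)=\int e^{\Phi(M,u)}\nu(du)$. On the positive definite cone, $h$ is smooth, positive, homogeneous of degree zero, and invariant under orthogonal conjugation. Put

$$a_j=1-\frac1{w_j},\qquad b_j=na_j^2+\frac2{w_j^2},\qquad A=\frac dn\sum_ja_ju_ju_j^\top,\qquad \bar A=\mathbb E(A\mid T).$$

By (3), $\nabla_M\Phi(T,u)=\frac n2A$. Hence

$$\nabla\log h(T)=\tfrac n2\bar A. \tag{4}$$

**Lemma 9.** For $p\ge1$,

$$[\bar A]_p^p\le\mathbb E\big([a]_p^p\mid T\big),\qquad [\bar A]_p^p\le\Big(\frac{2\|T\|\,\|T-I\|}d\Big)^p\,\mathbb E\big([b]_p^p\mid T\big).$$

*Proof.* Choose coordinates in which $T=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$. Invariance of $h$ gives

$$\nabla h(OTO^\top)=O\,\nabla h(T)\,O^\top. \tag{5}$$

Taking diagonal sign matrices for $O$ shows that $\bar A$ is diagonal. Homogeneity gives $\sum_l\lambda_l\bar A_{ll}=0$.

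Let $\pi_{ij}=\frac dnu_{ji}^2$, where $u_{ji}$ is the $i$th coordinate of $u_j$. Then $\sum_j\pi_{ij}=1$ and $\frac1d\sum_i\pi_{ij}=\frac1n$. By Jensen's inequality, for every $z\in\mathbb R^n$,

$$\frac1d\sum_i\Big|\sum_j\pi_{ij}z_j\Big|^p\le[z]_p^p. \tag{6}$$

Since $A_{ii}=\sum_j\pi_{ij}a_j$, conditional Jensen and (6) give the first claim.

For the second claim, fix $i\ne l$ and let $E=e_ie_l^\top+e_le_i^\top$. Differentiate (5) at $s=0$ along $O=\exp(s(e_ie_l^\top-e_le_i^\top))$, and take the inner product with $E$. Using (4), we obtain

$$(\lambda_l-\lambda_i)\,\partial_E^2h(T)=n\,h(T)\,(\bar A_{ll}-\bar A_{ii}).$$

On the other hand, $\partial_E^2h/h=\mathbb E((\partial_E\Phi)^2+\partial_E^2\Phi\mid T)$, where

$$\partial_E\Phi=nA_{il},\qquad \partial_E^2\Phi=2d\sum_j\frac{u_{ji}^2u_{jl}^2}{w_j^2}.$$

Combining these gives the identity

$$\bar A_{ii}-\bar A_{ll}=(\lambda_i-\lambda_l)\,\mathbb E\Big(nA_{il}^2+\frac{2d}n\sum_j\frac{u_{ji}^2u_{jl}^2}{w_j^2}\ \Big|\ T\Big). \tag{7}$$

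Multiply (7) by $\lambda_l/d$ and sum over $l\ne i$. Since $\sum_l\lambda_l=d$ and $\sum_l\lambda_l\bar A_{ll}=0$, the left side becomes $\bar A_{ii}$. Thus

$$|\bar A_{ii}|\le\frac{2\|T\|\,\|T-I\|}d\;\mathbb E\Big(n(A^2)_{ii}+2\sum_j\pi_{ij}w_j^{-2}\ \Big|\ T\Big).$$

Let $U=\sqrt{d/n}\,[u_1\cdots u_n]$. Then $A=U\operatorname{diag}(a)U^\top$ and $U^\top U\preceq I$, so $A^2\preceq U\operatorname{diag}(a)^2U^\top$. The expression inside the expectation is therefore at most $\sum_j\pi_{ij}b_j$. Conditional Jensen and (6) finish the proof. ∎

## 5. Proof of Theorem 1

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^{d\times n}$.

**Lemma 10.** Let $\phi\ge0$ be Lipschitz and compactly supported, with $\int\phi^n\,d\gamma=1$. There is a coupling of $X'\sim\phi^n\gamma$ and $G\sim\gamma$ such that, for every norm $\mathsf N$ and every $1\le p\le n$,

$$\mathbb E\,\mathsf N(X'-G)^p\le\int\mathsf N(n\nabla\phi)^p\,\phi^{n-p}\,d\gamma .$$

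*Proof.* First suppose instead that $\phi$ is smooth, positive, and constant outside a compact set. Put $f=n\nabla\phi/\phi$. Using the same Brownian motion, run

$$dX_t=(f(X_t)-X_t)\,dt+\sqrt2\,dB_t,\qquad dG_t=-G_t\,dt+\sqrt2\,dB_t$$

from their stationary laws $\phi^n\gamma$ and $\gamma$. Then

$$X_t-G_t=e^{-t}(X_0-G_0)+\int_0^te^{s-t}f(X_s)\,ds .$$

By Minkowski's inequality and stationarity, $\|\mathsf N(X_t-G_t)\|_{L^p}\le\|\mathsf N(f(X_0))\|_{L^p}+o(1)$ as $t\to\infty$. Any weak limit point of the laws of $(X_t,G_t)$ is the required coupling.

For the given $\phi$, apply this case to $c_\epsilon(\phi*\varrho_\epsilon+\epsilon)$, where $\varrho_\epsilon$ is a compactly supported mollifier and $c_\epsilon\to1$ normalizes the density. These functions and their gradients converge boundedly almost everywhere. So the marginals and the right-hand sides converge, and we take a weak limit point of the couplings. ∎

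**Lifting $T$ to a rectangular matrix.** Let $X$ have density $H(X)=h(XX^\top)$ with respect to $\gamma$. By Lemma 8, $\operatorname{sh}(X)$ has the law of $T$. We may therefore extend the probability space so that $T=\operatorname{sh}(X)$. Since $H$ is homogeneous of degree zero, $\|X\|_F^2$ has the $\chi^2_{nd}$ law. By (4) and the chain rule,

$$\nabla\log H(X)=\frac{nd}{\|X\|_F^2}\,\bar AX. \tag{8}$$

**A cutoff.** By Proposition 7(b) and concentration of $\|X\|_F$, all singular values of $X/\sqrt n$ lie in a fixed interval $[c_2,C_2]$ with probability at least $1-Ce^{-cn}$. Fix a Lipschitz function $\chi_0:\mathbb R\to[0,1]$ that equals $1$ on this interval and is supported in $[c_2/2,2C_2]$. Set

$$\chi(X)=\min_i\chi_0\big(s_i(X)/\sqrt n\big),\qquad z_0=\mathbb E\chi(X)^n\in[\tfrac12,1],\qquad \phi=\chi\cdot(H/z_0)^{1/n}.$$

The function $\chi$ is $C/\sqrt n$-Lipschitz, and its support is a compact set of full-rank matrices. Hence $\phi$ satisfies the hypotheses of Lemma 10.

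On $\{\chi=1\}$ we have $\phi^n\ge H$. So $X$ can be coupled to $X'\sim\phi^n\gamma$ with $\mathbb P(X\ne X')\le Ce^{-cn}$. Couple $X'$ to $G$ by Lemma 10, and let $\Delta=X'-G$. It remains to bound

$$\mathcal I_p:=\Big(\int[n\nabla\phi]_p^p\,\phi^{n-p}d\gamma\Big)^{1/p}\le2\big\|[\nabla\log H(X)]_p1_{\{\chi(X)>0\}}\big\|_{L^p}+2n\big\|[\nabla\chi(X)]_p\big\|_{L^p}. \tag{9}$$

**The second term of (9).** Since $\nabla\chi=0$ almost everywhere on $\{\chi=1\}$, this term is at most

$$C\sqrt n\,e^{-cn/p}\le Cp/\sqrt n\le C\min\{p/\sqrt d,\sqrt p\}\qquad(p\le n).$$

**The first term of (9).** The event $\{\chi(X)>0\}$ is contained in an event $\mathcal S=\{cI\preceq T\preceq CI\}$, which depends only on $T$. By (8), the first term is at most $C\sqrt n\,\|[\bar A]_p1_{\mathcal S}\|_{L^p}$.

On $\mathcal S$ we have $c\le w_j\le C$ and $\|T-I\|\le C$. Also $\mathbb P(\mathcal E^c)^{1/p}\le C\sqrt{p/n}$ for all $p\ge1$. Therefore (2) remains valid with $\mathcal S$ in place of $\mathcal E$. On $\mathcal S$ we also have $|a_j|\le C|w_j-1|$ and $[b]_p\le n[a]_{4p}^2+C$. Consequently

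$$\big\|[a]_p1_{\mathcal S}\big\|_{L^p}\le C\sqrt{\frac pn},\qquad \big\|[b]_p1_{\mathcal S}\big\|_{L^{2p}}\le Cp,\qquad \big\|\,\|T-I\|1_{\mathcal S}\big\|_{L^{2p}}\le C\sqrt{\frac{d+p}n}.$$

Lemma 9 and the Cauchy–Schwarz inequality now give

$$\sqrt n\,\big\|[\bar A]_p1_{\mathcal S}\big\|_{L^p}\le C\min\Big\{\sqrt p,\ \frac{p\sqrt{d+p}}d\Big\}\le C\min\Big\{\sqrt p,\frac p{\sqrt d}\Big\}.$$

This bounds $\mathcal I_p$ and proves the moment estimate for $\Delta$.

The Frobenius bound is the case $p=2$. The operator bound follows from $\|\Delta\|\le d^{1/p}[\Delta]_p$ with $p=2+\log d$. Finally, by the Gaussian logarithmic Sobolev inequality [Le, Chapter 5], the relative entropy of $\phi^n\gamma$ is at most half its relative Fisher information. That is, it is at most $\frac d2\mathcal I_2^2\le C$. ∎

**Remark 11 (optimality).** Fix $d$ and let $n\to\infty$. Then $\sqrt n(\operatorname{sh}(G)-I)$ converges in law to a traceless symmetric Gaussian matrix $W$ with $\mathbb E\|W\|_F\asymp d$. By [Ty], $\sqrt n(T-I)$ converges in law to $\sqrt{1+2/d}\;W$.

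Consider any coupling in which $T=\operatorname{sh}(G+\Delta)$ with probability tending to one and $\|\Delta\|_F$ is tight. Linearizing $\operatorname{sh}$ gives $\sqrt n\|T-\operatorname{sh}(G)\|_F\le2\|\Delta\|_F+o_P(1)$. Passing to a joint weak limit and using Fatou's lemma,

$$\liminf_n\mathbb E\|\Delta\|_F\ge\tfrac12\big(\sqrt{1+2/d}-1\big)\mathbb E\|W\|_F\ge c .$$

Hence also $\liminf_n\mathbb E\|\Delta\|\ge c/\sqrt d$.

## 6. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Let $r=\min\{t,(t^2+\log d)/\sqrt d\}$ and $p=1+t^2+\log d$, so that $2\le p\le n$. Considering the cases $t^2\ge\log d$ and $t^2<\log d$ separately shows that $\min\{p/\sqrt d,\sqrt p\}\le Cr$. By Theorem 1 and Markov's inequality, $\|\Delta\|\le e[\Delta]_p\le Cr$ with probability at least $1-e^{-p}$.

Apply (F1) to $G$, and also to $G$ viewed as a $1\times nd$ matrix. Outside a further event of probability at most $4e^{-t^2/2}$,

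$$\max_i|s_i(G)-\sqrt n|\le\sqrt d+t,\qquad \Big|\frac{\|G+\Delta\|_F}{\sqrt d}-\sqrt n\Big|\le\frac{1+t}{\sqrt d}+\|\Delta\|\le Cr .$$

When $T=\operatorname{sh}(G+\Delta)$, we have $\sqrt{n\lambda_i(T)}=\sqrt{nd}\;s_i(G+\Delta)/\|G+\Delta\|_F$. Since $r\le t\le c\sqrt n$ with $c$ small, Weyl's inequality gives

$$\max_i\big|\sqrt{n\lambda_i(T)}-s_i(G)\big|\le Cr \tag{10}$$

with probability at least $1-Ce^{-t^2/2}$. This proves the claim about $T$.

Next, $R=T/\tau$ with $\tau=\operatorname{tr}(\Sigma T)/d$. Diagonalize $\Sigma$ and condition on the spectrum of $T$. Then $\tau-1$ is a convex combination of variables distributed as $v^\top(T-I)v$, with $v$ uniform on the sphere. This function of $v$ has mean zero and is $2\|T-I\|$-Lipschitz. By (F3) and convexity of the exponential,

$$|\tau-1|\le C\min\{1,t/\sqrt d\}\,\|T-I\| \tag{11}$$

with probability at least $1-2e^{-t^2/2}$. This bound holds for all $n>d$ with an absolute constant. In the present range $\|T-I\|\le C(\sqrt d+t)/\sqrt n$, so $|\tau-1|\le Ct/\sqrt n$. The claim about $R$ follows.

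In particular, $\mathrm{err}\le(1-x)^{-2}-1$ whenever $x=(\sqrt d+Ct)/\sqrt n<1$. To obtain (1), take $\theta=(1-(1+\varepsilon_0)^{-1/2})^2$ and $t=\sqrt{2\log(C/\delta)}$. For $C_0$ large, the hypothesis of (1) ensures $d\le\theta n$, $t\le c\sqrt n$, and $x\le1-(1+\varepsilon)^{-1/2}$. ∎

**Proof of Theorem 3.** By [FS, Theorems I.1.1 and I.1.2], both limits hold with $s_1(G)^2$ and $s_d(G)^2$ in place of $n\lambda_{\max}(T)$ and $n\lambda_{\min}(T)$, whenever $d\to\infty$ and $\limsup d/n<1$. Both denominators have order $\sqrt n\,d^{-1/6}$. By (10) with $t^2=\log d$,

$$\max_i|n\lambda_i(T)-s_i(G)^2|=O_P\big(\sqrt n\,d^{-1/2}\log d\big),$$

which is negligible on that scale. ∎

## 7. Proof of Theorem 4

Passing to subsequences, we may assume either that $d\le\theta n$ for a fixed $\theta<1$, or that $k=o(n)$.

In the first case, Theorem 3 and (11) show that the extreme values of $\sqrt{n\lambda_i(R)}$ are $\sqrt n\pm\sqrt d+O_P(1)$. The same holds for $S$. Hence both errors equal $(1-\sqrt{d/n})^{-2}-1+O_P(n^{-1/2})$. The main term is at least $2\sqrt{d/n}$, so their ratio tends to $1$.

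Assume from now on that $k=o(n)$. In this section $G=[g_1\cdots g_n]$.

**Step 1: duality.** Write $G=(nS)^{1/2}Q$. The matrix $Q$ is uniform among matrices with orthonormal rows, and is independent of $S$. We may generate it as follows. Draw a standard Gaussian $k\times n$ matrix $N$ with columns $\eta_j$, and let the rows of $Q$ be a uniformly random orthonormal basis of $\ker N$.

Let $T'$ be Tyler's estimator of $\eta_1,\dots,\eta_n\in\mathbb R^k$, with $T'=1$ if $k=1$. Put $\omega_j=\eta_j^\top T'^{-1}\eta_j/k$ and $W=\operatorname{diag}(\omega)$. Tyler's equation says $NW^{-1}N^\top=nT'$. So the projection onto the row space of $NW^{-1/2}$ has constant diagonal $k/n$.

The row space of $GW^{1/2}$ is the orthogonal complement of that space, so its projection has constant diagonal $d/n$. This means that $GWG^\top$ solves Tyler's equation for the $g_j$. Hence $T\propto GWG^\top$.

Proposition 7 in dimension $k\ge2$ gives $\|T'-I\|=o_P(1)$, and this is trivial for $k=1$. Therefore $\omega_j=(1+o_P(1))\xi_j$ uniformly in $j$, where the $\xi_j=|\eta_j|^2/k$ are independent $\chi_k^2/k$ variables. Moreover, $\frac1{nd}\sum_j\xi_j|g_j|^2\to1$ in probability, because $|g_j|^2/d\to1$ uniformly in $j$.

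Thus $T$ lies between $(1\pm o_P(1))\frac1nG\operatorname{diag}(\xi)G^\top$ in the Loewner order. In particular $\|T\|=O_P(\log n)$, so $\tau\to1$ in probability by (11). With $D=S^{-1}$ and $B=(Q\operatorname{diag}(\xi)Q^\top)^{-1}$, we conclude that

$$\|R^{-1}\|=(1+o_P(1))\,\|D^{1/2}BD^{1/2}\|. \tag{12}$$

The matrix $B$ is independent of $D$, and its law is invariant under orthogonal conjugation.

**Step 2: $\|D\|\to\infty$ in probability and $\operatorname{tr}D/\|D\|=O_P(k)$.** Szarek [Sz, Theorem 1.2] proved that, for $j\le n/2$, the $j$th smallest singular value of an $n\times n$ standard Gaussian matrix is at most $Cj/\sqrt n$ with probability at least $1-Ce^{-cj^2}$.

Our $G$ arises from such a matrix by deleting $k$ rows, so $s_d(G)$ is at most its $(k+1)$th smallest singular value. Taking $j$ to be a large multiple of $k+1$ gives $s_d(G)=O_P(k/\sqrt n)$. That is, $1/\|D\|=O_P(k^2/n^2)$.

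For $k\ge2$, the inverse Wishart mean gives $\mathbb E\operatorname{tr}D=nd/(k-1)$, and the claim follows. For $k=1$, append one Gaussian column to $G$. Interlacing and the formula for $k=2$ give $\operatorname{tr}D\le\|D\|+O_P(n^2)$, which again suffices.

**Step 3: averaging over the rotation.** Let $\bar b=\operatorname{tr}B/d$ and $B_0=B-\bar bI$. Condition on $D$ and on the spectrum of $B$, and work in an eigenbasis of $D$. Each diagonal entry of $B_0$ has second moment $2\|B_0\|_F^2/(d(d+2))$. By symmetry, each off-diagonal entry has second moment at most $\|B_0\|_F^2/(d(d-1))$.

The conditional mean of $\|D^{1/2}B_0D^{1/2}\|_F^2$ is therefore at most $2(\operatorname{tr}D)^2\|B_0\|_F^2/d^2$. By Step 2,

$$\mathcal R:=\frac{\|D^{1/2}BD^{1/2}\|}{\|D\|}=\bar b+O_P\Big(\frac{k\|B_0\|_F}d\Big). \tag{13}$$

**Step 4: the spectrum of $B$.** Let $\zeta_j=1/\xi_j$, with order statistics $\zeta_{(1)}\ge\dots\ge\zeta_{(n)}$. By Cauchy interlacing, the eigenvalues of $B$ in decreasing order satisfy

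$$\zeta_{(i+k)}\le\lambda_i(B)\le\zeta_{(i)}. \tag{14}$$

*Case $k\to\infty$.* Use the upper bound in (14) for eigenvalues above $1$ and the lower bound for the others. The indices involved are distinct, and $\mathbb E(\zeta_1-1)^2=O(1/k)$. Hence

$$\|B_0\|_F^2\le\|B-I\|_F^2\le\sum_j(\zeta_j-1)^2=O_P(n/k).$$

So $\bar b\to1$ in probability, and the error term in (13) is $O_P(\sqrt{k/n})$. Thus $\mathcal R\to1$ in probability.

*Case $k\ge2$ fixed.* If $k\ge3$, then $\mathbb E\zeta_1=k/(k-2)$. So $\frac1n\sum_j\zeta_j\to k/(k-2)$ and $\zeta_{(1)}=o_P(n)$.

If $k=2$, then $\mathbb P(\zeta_1>x)=1-e^{-1/x}\sim1/x$, so $\zeta_{(1)}=O_P(n)$. Truncation at $n\log n$ and Chebyshev's inequality give $\sum_j\zeta_j=(1+o_P(1))\,n\log n$.

In both situations, (14) gives $\operatorname{tr}B=(1+o_P(1))\sum_j\zeta_j$ and

$$\|B_0\|_F\le\sqrt{\|B\|\operatorname{tr}B}=o_P(\operatorname{tr}B).$$

By (13), $\mathcal R=(1+o_P(1))\bar b$. This is asymptotic to $k/(k-2)$ when $k\ge3$, and to $\log d$ when $k=2$.

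*Case $k=1$.* Now $\mathbb P(\zeta_1>x)\asymp x^{-1/2}$ for $x\ge1$. So $\sum_j\zeta_j=O_P(n^2)$ and $\zeta_{(2)}=\Theta_P(n^2)$. By (13) and (14), $\mathcal R=O_P(d)$.

Let $e$ and $f$ be top unit eigenvectors of $D$ and $B$. Up to sign, $f$ is uniform and independent of $e$. Hence

$$\mathcal R\ge e^\top Be\ge\zeta_{(2)}\langle e,f\rangle^2=\Theta_P(d).$$

**Conclusion.** In every case, (12) and Step 2 show that $\|R^{-1}\|$ and $\|D\|$ both tend to infinity in probability. With probability tending to one, we therefore have $\mathrm{err}=\|R^{-1}\|-1$ and $\mathrm{err}_G=\|D\|-1$. So $\mathrm{err}/\mathrm{err}_G=(1+o_P(1))\mathcal R$, which proves the theorem. ∎
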